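# Sharp bounds on neutron star Love numbers, and their signs in $f(\mathcal R)$ gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all values that the static tidal Love numbers (TLNs) of a fluid star can take in general relativity (GR), assuming only that the density does not increase outwards. The result covers every compactness and every multipole $l\ge2$, for polar, irrotational axial and static axial tides. The uniform-density star has the largest response. The smallest response is approached at the Buchdahl limit and is not zero; in particular, every such star has tidal deformability $\Lambda>72/[5(308-81\ln3)]$. For $f(\mathcal R)$ gravity we prove a sign theorem and an exact integral formula for the irrotational TLN. Under a stability hypothesis, we also bound $k_2$ from below by a positive integral.

## $f(\mathcal R)$ Gravity and TOV Equation

Roy [1] collects the Tolman–Oppenheimer–Volkoff (TOV) equations of $f(\mathcal R)$ gravity and the GR equations for polar and axial tides. These give the TLNs once an equation of state (EoS) has been chosen and integrated. Here we ask what can be proved when the EoS is left free. We set $G=c=1$.

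Let $f(0)=0$ and $f_{\mathcal R}(0)=1$. Either $f=\mathcal R$, or $f_{\mathcal R}>0$ and $f_{\mathcal{RR}}>0$ on an interval containing $0$ and all curvatures that occur. An example is $f=\mathcal R+\alpha\mathcal R^2$ with $\alpha>0$. As in [2], we use the Einstein-frame metric, which is $f_{\mathcal R}$ times the physical one:

$$ds^2=-e^{2w}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad e^{-2\lambda}=1-\frac{2m}{r}.$$

The scalar field and its potential are

$$\varphi=\frac{\sqrt3}{2}\ln f_{\mathcal R},\qquad U=\frac{\mathcal Rf_{\mathcal R}-f}{4f_{\mathcal R}^2}.$$

Convexity of $f$ gives $U\ge0$. In GR, $\varphi=U=0$.

A **star** is an asymptotically flat solution of this form with a regular centre and mass $M>0$. Its energy density $\rho$ and pressure $p$ are non-negative, bounded, piecewise smooth and compactly supported, with $\rho(0)>0$. The massive field $\varphi$ and its derivative decay exponentially. The radius is $R$ and the compactness is $C=M/R$.

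Define $d\tau=e^\lambda dr/r$, so that the centre is at $\tau=-\infty$. A dot denotes $d/d\tau$. Put

$$q=\frac{\dot r}{r}=e^{-\lambda},\quad u=\dot w,\quad b=re^w,\quad B=\frac{\dot b}{b}=q+u,\quad x=\frac mr=\frac{1-q^2}{2},$$

$$D=\frac{4\pi r^2\rho}{f_{\mathcal R}^2},\quad P=\frac{4\pi r^2p}{f_{\mathcal R}^2},\quad V=r^2U,\quad S=\dot\varphi^2,\quad y=P-V+\frac S2 .$$

The Einstein equations [2] become

$$\dot q=x-D-V-\tfrac12S,\qquad qu=x+y,\qquad \dot u=-Bu+D+3P-2V. \tag{1}$$

They imply

$$B^2=1+u^2+2y,\qquad \dot B=B^2-1-2u^2-2S, \tag{2}$$

$$\dot y=2qy-(D+P+S)u-2qS. \tag{3}$$

**Lemma 1.** Every star has $0<q<1$, $u>0$ and $y\ge0$ for $r>0$.

*Proof.* Since $dm/dr=D+V+S/2$, we have $m>0$. At large $r$, $u>0$. On any interval $(\tau_0,\infty)$ where $u>0$, (3) shows that $y/r^2$ is non-increasing. It tends to zero, so $y\ge0$ there. Then $qu\ge x>0$ at $\tau_0$. Hence $u$ has no outermost zero. ∎

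## Neutron Star Structure and EoS

An **ordinary star** is a star in GR with non-increasing density and $p>0$ for $r<R$. Density jumps and incompressible layers are allowed. Neither causality nor stability is assumed.

For such a star $E=3x-D\ge0$, because the density does not exceed the mean density inside $r$. Equations (1) read

$$\dot q=-(1-q^2)+E,\qquad \dot u=u(2q-u)-E. \tag{4}$$

The first inequality below is Buchdahl's, and the phase-plane viewpoint is Bondi's [3].

**Lemma 2.** An ordinary star has $u<1+q$. Hence $C<4/9$, $1<B<3$, and for $r<R$

$$u<u_*(B):=\min\Big\{\sqrt{B^2-1},\ \tfrac12(1+B)\Big\}. \tag{5}$$

*Proof.* The function $\vartheta=1+q-u$ tends to $2$ at the centre and obeys $\dot\vartheta=\vartheta(\vartheta-2)+2E$. It therefore stays positive, which gives $u<(1+B)/2$ and $B<3$. At the surface $u=(1-q^2)/2q$, so $q>1/3$. The remaining claims follow from (2), since $y=P>0$ inside. ∎

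We use two reference configurations, each with its surface at $\tau=0$.

**The uniform star** has $E=0$ inside, so that

$$\dot{\bar q}=-(1-\bar q^2),\qquad \bar u=\frac{1-\bar q^2}{3\sqrt{1-2C}-\bar q}. \tag{6}$$

**The limiting star** is (6) with $C=4/9$, joined to its Schwarzschild exterior. Its central pressure is infinite.

- Inside, $u=1+q$ and $\dot B=-2(1-q^2)$, and $B$ falls from $3$ to $5/3$.
- Outside, $u^2=B^2-1$ and $\dot B=-u^2$, and $B$ falls from $5/3$ to $1$.

Thus the limiting star passes once through each $B\in(1,3)$, and it has $u=u_*(B)$ throughout.

**Lemma 3.** Place the surface of an ordinary star at $\tau=0$. Compared with the uniform star of the same $C$, it has $q\le\bar q$ and $u\ge\bar u$ for $\tau\le0$. If it is not uniform, then $q<\bar q$ on some interval.

*Proof.* The two stars have the same $q$ and $u$ at $\tau=0$. Integrating $\dot q\ge-(1-q^2)$ backwards gives $q\le\bar q$, strictly once $E>0$ has been met. Then $\dot u\le u(2\bar q-u)$, and integrating backwards gives $u\ge\bar u$. ∎

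## Tidal Deformability and Tidal Love Numbers (TLNs)

Let $l\ge2$ and $L=l(l+1)$.

**Polar tides.** Write $X=(w,\varphi)$ and $\delta X=\xi\,Y_{lm}$. For barotropic perturbations in the Regge–Wheeler gauge,

$$\mathcal L_L\,\xi:=-b^{-1}(b\dot\xi)^{\cdot}+(L+\mathsf M)\xi=0. \tag{7}$$

The matrix $\mathsf M$ is symmetric and independent of $l$. With $K=(D+P)\,d\rho/dp$, the entries we need are

$$\mathsf M_{ww}=4u^2+4V-K-5D-9P,\qquad \mathsf M_{w\varphi}=4u\dot\varphi-2r^2\frac{dU}{d\varphi}+\frac{K-D-9P}{\sqrt3}. \tag{8}$$

A density jump contributes a Dirac mass to $K$. Equation (7) is a symmetric form of the system in [2]. In GR only $H=\xi_w$ is present, and (7) is the $H$-equation of [1,4,5]. The Appendix derives (7) and the translation identity

$$\mathcal L_2(\dot X/b)=0. \tag{9}$$

In GR, put $H=\eta u/b$. The Wronskian of (7) and (9) gives

$$\Big(\frac{u^2}{b}\dot\eta\Big)^{\cdot}=(L-2)\frac{u^2}{b}\eta. \tag{10}$$

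The sound speed has dropped out, and $\eta$ and $\dot\eta$ are continuous across density jumps. This is a relativistic form of Clairaut's equation [6].

**Axial tides.** Let $N$ be the amplitude of $\delta g_{t\phi}$, and let $\omega=N/r^2$. For an irrotational fluid, in any of our theories, Eq. (23) of [2] is

$$\ddot\omega+(3q-u)\dot\omega=(L-2)\omega. \tag{11}$$

For a static fluid in GR, the right side gains the term $4(D+P)\omega$ [1,7]. Passing to $e^{-2w}N$ removes this term, because $(q-u)^{\cdot}=1-q^2+u^2-2(D+P)$.

In each case, then, $z=\dot F/F$ obeys a Riccati equation

$$\dot z=\nu-z^2-\sigma z \tag{12}$$

with the following data.

| Tide | $F$ | $\nu$ | $\sigma$ |
|---|---|---|---|
| polar (GR) | $bH/u$ | $L-2$ | $2\dot u/u-B$ |
| irrotational | $N/r^2$ | $L-2$ | $3q-u$ |
| static (GR) | $e^{-2w}N$ | $L$ | $3u-q$ |

**Definition of the TLNs.** On the Schwarzschild metric, let $H_+\sim r^l$ and $N_+\sim r^{l+1}$ be the polynomial solutions, each with a simple zero at $r=2M$. Let $H_-\sim r^{-l-1}$ and $N_-\sim r^{-l}$ be the decaying solutions [5]. A tidal solution is regular at the centre, and outside the star it is normalized to

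$$H=H_++a_l^{\rm pol}M^{2l+1}H_-,\qquad N=N_++a_l^{\rm irr,\,stat}M^{2l+1}N_- . \tag{13}$$

In $f(\mathcal R)$ gravity, $\delta\varphi$ is required to decay exponentially, and (13) holds up to exponentially small terms [2]. The conventional quantities are

$$k_l=\tfrac12a_l^{\rm pol}C^{2l+1},\qquad \Lambda=\tfrac13a_2^{\rm pol},\qquad j_l=-\frac{l}{2(l+1)}a_l^{\rm irr,\,stat}C^{2l+1}.$$

A Schwarzschild black hole has $a_l=0$.

**Theorem 1 (GR).** Fix $l\ge2$ and $0<C<4/9$. For each type of tide, let $\bar a_l(C)$ be the coefficient of the uniform star. Then $a_l^*=\lim_{C'\to4/9}\bar a_l(C')$ exists, and every ordinary star of compactness $C$ satisfies

$$0<a_l^*<a_l\le\bar a_l(C)\qquad\text{(polar, irrotational)},$$

$$0>a_l^*>a_l\ge\bar a_l(C)\qquad\text{(static)}.$$

Equality holds only for the uniform star. Every value in these intervals is taken by an ordinary star of compactness $C$. In particular, the exact range of the tidal deformability is

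$$\frac{72}{5(308-81\ln3)}<\Lambda\le\bar\Lambda(C). \tag{14}$$

The left side of (14) is about $0.0657$.

**Theorem 2 ($f(\mathcal R)$ gravity).** Consider any star, with no monotonicity assumption on $\rho$.

**(a)** If $r\,dw/dr\le3$ everywhere, then $a_l^{\rm irr}>0$ for all $l\ge2$. For $l=2$, without that condition,

$$5M^5a_2^{\rm irr}=\int\frac{r^3e^{-w}\,\omega\,\omega_1}{q^2}\,(D-P+2V)\,d\tau . \tag{15}$$

Here $\dot\omega_1=\omega_1/q$, and both $\omega$ and $\omega_1$ are positive and asymptotic to $r$. So $a_2^{\rm irr}>0$ whenever $p\le\rho$ and $p\not\equiv\rho$.

**(b)** Suppose that $K\ge0$, $u\le1$ and $S\le1/4$. Suppose also that the quadrupole sector is stable, in the sense that

$$Q[\theta]:=\int b\,\theta\cdot\mathcal L_6\theta\,d\tau\ge0$$

for all $\theta$ that are regular at the centre and decay as $r^{-3}$ or faster. Then every polar tidal solution satisfies

$$10\,k_2R^5\ \ge\ \int b^5\Big(4D+\frac{3}{32}S\Big)d\tau\ >\ 0. \tag{16}$$

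In GR the stability condition follows from (10). For $f\ne\mathcal R$ it is a hypothesis, which we do not prove. For orientation, $u\le1$ at a Schwarzschild surface means $C\le\sqrt2-1$.

**Earlier work.** The Newtonian limit of the polar upper bound is the classical inequality $k_l\le3/[4(l-1)]$ of Clairaut–Radau theory [6]. The TLNs of the uniform relativistic star, including the value of $k_2$ at $C=4/9$, are known [5,8]. What we add is the proof that these values bound all ordinary stars.

The opposite signs of the two axial TLNs were found by Landry and Poisson, in the post-Newtonian limit and numerically for particular stars [7]. Limits on $\Lambda$ have been computed from maximally stiff causal EoS [9]. They concern a narrower class of stars, and Theorem 1 does not replace them.

Recent dispersive bounds [10] rest on assumptions that can fail at high compactness. The exact impedance bounds of [11] give, for passive bodies, a window for the static TLN that contains zero. In $f(\mathcal R)$ gravity, the closest work is the numerical study of $l=2$ in the quadratic model [2]. We know of no earlier proof of either theorem.

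**Comparison principle.** The proofs use one elementary fact repeatedly.

**Lemma 4.** Let $\dot\Delta=-h\Delta+s$, where $s$ has one sign. Suppose that $\Delta$ is bounded and $\liminf h>0$ as $\tau\to-\infty$. Then $\Delta$ has the sign of $s$, strictly once $s$ has been nonzero on a set of positive measure.

*Proof.* $\Delta(\tau)=\int_{-\infty}^{\tau}\exp\big(-\int_t^\tau h\big)\,s(t)\,dt$. ∎

For all our configurations, $\sigma$ has a finite limit $\sigma_0$ at the centre. The regular solution of (12) is the one that tends to the positive root of $z^2+\sigma_0z=\nu$. It stays finite and positive, since $\dot z=\nu>0$ at $z=0$. It has three properties.

**(i)** *If $\sigma_1\le\sigma_2$ on $(-\infty,\tau]$, then $z_1(\tau)\ge z_2(\tau)$, strictly unless $\sigma_1=\sigma_2$ almost everywhere there.* Apply Lemma 4 with $h=z_1+z_2+\sigma_1$ and $s=(\sigma_2-\sigma_1)z_2$.

**(ii)** *If $\sigma$ is non-increasing, then $z$ is non-decreasing.* Apply (i) to $\sigma$ and its translates.

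**(iii)** *At a given $M/r$ in a Schwarzschild exterior, a larger $z$ means a smaller $a_l$.* Indeed, $F$ is positive and increasing while $F_-\to0$. So $F$ is a positive multiple of $F_++a_lM^{2l+1}F_-$. For two solutions normalized in this way,

$$(z_1-z_2)F_1F_2=(a_{l,1}-a_{l,2})\,M^{2l+1}\big(F_+\dot F_--F_-\dot F_+\big),$$

and the Wronskian on the right is negative.

Let $z_*$ be the regular solution on the limiting star. For now, define $a_l^*$ as its coefficient in (13). We identify it with the limit in Theorem 1 at the end.

### Calculation of polar TLN

**Objective:** the polar inequalities $a_l^*<a_l\le\bar a_l$, and Theorem 2(b).

**Ingredients:** equations (7)–(10) and Lemmas 1–4.

**Prescription:** 1. Compare with the uniform star at equal $\tau$. 2. Compare with the limiting star at equal $B$. 3. In $f(\mathcal R)$ gravity, test (7) against an explicit trial field.

**Step 1: upper bound.** By (4) and Lemma 3,

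$$\sigma=3(q-u)-\frac{2E}{u}\le3(\bar q-\bar u)=\bar\sigma .$$

Properties (i) and (iii) give $a_l\le\bar a_l(C)$, with equality only if $E=0$ throughout the interior.

**Step 2: lower bound.** The function $\Pi=u^2z$ satisfies, together with $B$,

$$\dot\Pi=B\Pi+\nu u^2-\frac{\Pi^2}{u^2},\qquad \dot B=B^2-1-2u^2. \tag{17}$$

The matter enters this system only through $u$. Regard $u_*^2z_*$ as a function $\Pi_*(B)$ on $(1,3)$. We first show that $\Pi_*'>0$.

Inside the limiting star, $\sigma_*=-3$, so $z_*=l+2$ and $\Pi_*=(l+2)(1+B)^2/4$. Outside, $\sigma_*=-3B\le-3$, so $z_*\ge l+2$ by (i). There (17) and $B\le5/3$ give

$$\Pi_*'=z_*(z_*-B)-\nu\ge(l+2)\big(l+\tfrac13\big)-(l+2)(l-1)>0 .$$

On an ordinary star, put $\Delta=\Pi-\Pi_*(B)$. Subtracting the versions of (17) for the two stars gives

$$\dot\Delta=-\Big(\frac{\Pi+\Pi_*}{u^2}-B\Big)\Delta-(u_*^2-u^2)\Big(\nu+2\Pi_*'+\frac{\Pi_*^2}{u^2u_*^2}\Big).$$

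By (5), the last term is negative inside the star. The first bracket is at least $z_*-B\ge l-1$, and $\Delta\to0$ at the centre. Lemma 4 gives $\Delta<0$ at the surface.

At the surface $u=u_*(B)$, and the point of the limiting star with the same $B$ is the exterior point with $M/r=C$. Hence $z<z_*$ at equal $M/r$, and (iii) gives $a_l>a_l^*$.

**Step 3: proof of Theorem 2(b).** Take the trial field

$$\chi=b^2\big(1,\,-\tfrac14\dot\varphi\big),\qquad J=\int b\,\chi\cdot\mathcal L_6\chi\,d\tau .$$

At large $r$, $\chi$ equals $(H_+,0)=(r(r-2M),0)$ up to exponentially small terms. For a tidal solution $\xi$, Green's identity gives

$$\int b\,\xi\cdot\mathcal L_6\chi\,d\tau=\lim_{r\to\infty}b\,(\chi\cdot\dot\xi-\xi\cdot\dot\chi)=-5M^5a_2^{\rm pol}.$$

The difference $\theta=\xi-\chi$ decays as $r^{-3}$ or faster, and $\mathcal L_6\theta=-\mathcal L_6\chi$. Therefore

$$10k_2R^5=5M^5a_2^{\rm pol}=Q[\theta]-J\ge-J. \tag{18}$$

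It remains to estimate $J$. Its integrand has three parts, each with an overall factor $b^5$.

- The $ww$ part is $6-6B^2-2\dot B+\mathsf M_{ww}$. By (2) and (8), this equals $20V-4S-K-5D-25P$.
- The mixed part is $-\frac12\mathsf M_{w\varphi}\dot\varphi$.
- For the $\varphi\varphi$ part, write $\chi_\varphi=-\frac14b^3(\dot\varphi/b)$, use (9), and integrate by parts. The result is $\frac1{16}\big[(9B^2+4)S-u\,\mathsf M_{w\varphi}\dot\varphi\big]$.

Put $\beta=\frac12+\frac u{16}$ and $\epsilon=-\beta\dot\varphi/\sqrt3$. The hypotheses give $|\epsilon|<1/6$. The terms containing $\mathsf M_{w\varphi}$ add up to

$$-\beta\,\mathsf M_{w\varphi}\dot\varphi=-4\beta uS+2\beta r^2\dot U+\epsilon(K-D-9P).$$

Since $y\ge0$, we have $2V\le2P+S$, and (1) gives $\dot\beta\ge-(S+Bu)/16$. Integrating by parts,

$$\int2\beta b^5r^2\dot U\,d\tau\le\int b^5V\Big[-2\beta(5B+2q)+\frac{S+Bu}{8}\Big]d\tau .$$

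Next add $\frac74\int(b^5y)^{\cdot}\,d\tau=0$, evaluate it with (3), and discard the term $-\frac74(D+P)u$. This gives $J\le\int b^5I\,d\tau$, where

$$I=A_1V+A_2\,y+A_0S-\tfrac56K-\tfrac{29}6D-\tfrac{47}2P,$$

$$A_1=20-2\beta(5B+2q)+\frac{S+Bu}{8},\qquad A_2=\tfrac74(5B+2q),$$

$$A_0=-4-4\beta u+\frac{9B^2+4}{16}-\tfrac74(u+2q).$$

We have $1<B\le2$, so $A_1,A_2\le21$. Also $V,y\ge0$ and $V+y=P+S/2$. Hence

$$A_1V+A_2y+A_0S\le21P+S\max_{i=1,2}\big(A_0+\tfrac12A_i\big).$$

For $i=1$, substituting $q=B-u$ gives

$$A_0+\tfrac12A_1=\tfrac{25}4-7B+\tfrac9{16}B^2+\tfrac34u-\tfrac38Bu-\tfrac18u^2+\tfrac1{16}S .$$

The $B$-derivative of this expression is below $-4$, and (2) gives $B-1\ge u^2/3$. So

$$A_0+\tfrac12A_1\le-\tfrac3{16}+\tfrac1{64}+\tfrac38u-\tfrac43u^2<-\tfrac18 .$$

For $i=2$, use $B\le(1+B^2)/2$ and (2), and then $u\le1$ and $y\le P+\frac18$:

$$\begin{aligned}A_0+\tfrac12A_2&=-\tfrac{15}4+\tfrac{21}8B+\tfrac9{16}B^2-2u-\tfrac14u^2\\&\le-\tfrac9{16}-2u+\tfrac{13}8u^2+\tfrac{15}4y\ \le\ -\tfrac3{32}+\tfrac{15}4P .\end{aligned}$$

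Since $S\le1/4$, the total coefficient of $P$ in the bound for $I$ is at most $21+\frac{15}{16}-\frac{47}2<0$. Thus $I\le-\frac3{32}S-4D$, and (18) gives (16). ∎

**Note.** Suppose that the enclosed scalar charge $|b\dot\varphi|$ is at least $\mathcal Q$ for $b_1\le b\le b_2$. Since $d\tau\ge db/2b$, (16) gives

$$k_2R^5\ge\mathcal Q^2(b_2^3-b_1^3)/640 .$$

So, under the hypotheses of Theorem 2(b), a charge that persists over a long enough range takes a star above the GR upper bound in (14).

### Calculation of axial TLN

**Objective:** the axial inequalities between $a_l^*$, $a_l$ and $\bar a_l$, and Theorem 2(a).

**Ingredients:** equations (11) and (12) and Lemmas 1–4.

**Prescription:** 1. Compare with the uniform star at equal $\tau$. 2. Compare with the limiting star at equal $B$. 3. In $f(\mathcal R)$ gravity, compare with the black hole at equal $\sigma$. 4. For $l=2$, integrate a Wronskian.

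**Step 1: the uniform star.** Lemma 3 gives $3q-u\le3\bar q-\bar u$ and $3u-q\ge3\bar u-\bar q$. By (i) and (iii),

$$a_l^{\rm irr}\le\bar a_l^{\rm irr},\qquad a_l^{\rm stat}\ge\bar a_l^{\rm stat}.$$

Both inequalities are strict unless the star is uniform.

**Step 2: the limiting star.** The coefficient $\sigma$ equals $3B-4u$ for irrotational tides and $4u-B$ for static tides. Write $z_*=Z(B)$. On an ordinary star, (2) and (12) show that $\Delta=z-Z(B)$ obeys

$$\dot\Delta=-(z+Z+\sigma)\Delta-(u_*-u)\big[\pm4Z+2Z'(u_*+u)\big]. \tag{19}$$

The upper sign is the irrotational one. At the centre, $\Delta$ is bounded and $z+Z+\sigma\to2l+1$.

*Static case.* On the limiting star, $\sigma_*$ equals $3+2q$ inside and $3u-q$ outside. It decreases with $\tau$ in both regions. By (ii), $Z'\le0$, so the square bracket in (19) is negative. Lemma 4 gives $\Delta>0$ at the surface, and hence $a_l<a_l^*$.

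*Irrotational case.* The square bracket is positive provided $Z+u_*Z'>0$. Put $t=\nu/z_*-z_*$, so that $\dot z_*=(t-\sigma_*)z_*$. Dividing by $\dot B$ on the limiting star gives

$$Z+u_*Z'=\frac{Z\,(1-t)}{2(1-q)}\quad\text{inside},\qquad Z+u_*Z'=\frac{Z\,(3q-t)}{u}\quad\text{outside}.$$

Inside, $\sigma_*=2q-1<1$. By (i), $z_*$ exceeds the positive root of $z^2+z=\nu$, so $t<1$.

At the surface $3q=1$, so $3q-t$ starts out positive in the exterior. At a first zero we would have $\dot z_*=uz_*>0$, and hence $\dot t<0$. Since $\dot q>0$ there, $3q-t$ would be increasing at that zero, which is impossible.

The bracket is therefore positive. Lemma 4 gives $\Delta<0$ at the surface, and hence $a_l>a_l^*$.

**Step 3: all $l$ in $f(\mathcal R)$ gravity.** Lemma 1 and the hypothesis $u\le3q$ give $0\le\sigma<3$ for $\sigma=3q-u$. From (1),

$$\dot\sigma=3+\sigma^2-4q\sigma-4(D+V),\qquad 7q^2-2q\sigma-1=2y. \tag{20}$$

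On the Schwarzschild metric, $\sigma$ rises from $-\infty$ at the horizon to $3$ at infinity. There

$$q=q_0(\sigma):=\frac{\sigma+\sqrt{\sigma^2+7}}{7},\qquad \dot\sigma=\Phi(\sigma):=3+\sigma^2-4q_0\sigma>0 .$$

Write the solution of (12) belonging to $N_+$ as $z_0=Z_0(\sigma)$. It tends to $+\infty$ at the horizon, so $\dot z_0<0$ at points arbitrarily close to the horizon. At any zero of $\dot z_0$ we have $\ddot z_0=-\dot\sigma z_0<0$. Hence $Z_0'<0$ everywhere.

In the star, $y\ge0$ gives $q\ge q_0(\sigma)$. Then (20) gives $\Phi-\dot\sigma\ge4(D+V)$. The difference $\Delta=z-Z_0(\sigma)$ satisfies

$$\dot\Delta=-(z+Z_0+\sigma)\Delta+Z_0'\,(\Phi-\dot\sigma).$$

The last term is non-positive, and it is negative where $\rho>0$. By Lemma 4, $\Delta<0$. Since $z+Z_0+\sigma$ is bounded, $|\Delta|$ decays no faster than a power of $r$.

If $a_l^{\rm irr}$ were zero, (13) would make $\Delta$ exponentially small. So it is nonzero, and

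$$\Delta\sim-(2l+1)\,a_l^{\rm irr}(M/r)^{2l+1}.$$

It follows that $a_l^{\rm irr}>0$.

**Step 4: the formula for $l=2$.** Using $\dot\omega_1=\omega_1/q$ and (1),

$$\ddot\omega_1+(3q-u)\dot\omega_1-4\omega_1=\frac{D-P+2V}{q^2}\,\omega_1 .$$

Together with (11), this gives

$$\big[r^3e^{-w}(\omega_1\dot\omega-\dot\omega_1\omega)\big]^{\cdot}=-\frac{r^3e^{-w}\omega\,\omega_1}{q^2}(D-P+2V).$$

The square bracket vanishes at the centre. At large $r$, $\omega_1$ equals $r-2M=N_+/r^2$ up to exponentially small terms, so the bracket tends to $-5M^5a_2^{\rm irr}$. This proves (15) and completes Theorem 2. ∎

### Sign and sharpness of the bounds

**Objective:** to complete the proof of Theorem 1.

**Ingredients:** the limiting star, the black-hole solutions, and two-layer stars.

**Prescription:** 1. Find the sign of $a_l^*$. 2. Identify it as a limit. 3. Realize every intermediate value. 4. Evaluate it for the polar quadrupole.

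**Step 1: the sign.** Continue the exterior of the limiting star inwards as vacuum, up to the horizon $\tau_h<0$. Let $\sigma_0$ and $z_0$ now denote the coefficient and the black-hole solution on this vacuum metric. On $(\tau_h,0)$ we have the following comparisons.

- For polar tides, $\sigma_0=-3B<-3=\sigma_*$.
- For irrotational tides, $\sigma_0<-\frac13<\sigma_*$.
- For static tides, $\sigma_0>\sigma_*$. The two agree at $\tau=0$, while $\dot\sigma_0=-3Bu-qu\le-\frac{16}3$ and $\dot\sigma_*\ge-2$.

Because $H_+$ and $N_+$ have simple zeros at $r=2M$, $z_0$ tends to $+\infty$ at the horizon in the first two cases and to $0$ in the third. Meanwhile $z_*(\tau_h)$ is finite and positive. The equation

$$(z_0-z_*)^{\cdot}=-(z_0+z_*+\sigma_0)(z_0-z_*)+(\sigma_*-\sigma_0)z_*$$

then preserves the initial sign of $z_0-z_*$ up to $\tau=0$. By (iii), $a_l^*>0$ for polar and irrotational tides, and $a_l^*<0$ for static tides.

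**Step 2: the limit.** By (6), $\bar\sigma\to\sigma_*$ locally uniformly on $(-\infty,0]$ as $C\to4/9$, and $-3\le\bar\sigma\le5$. By (i), all the solutions $\bar z$ lie in one compact subinterval of $(0,\infty)$.

Any subsequential limit is therefore a solution of (12) with coefficient $\sigma_*$ that stays in this subinterval. Lemma 4 with $s=0$ shows that it equals $z_*$. Hence $\bar a_l(C)\to a_l^*$.

**Step 3: the attained values.** Fix $M$, $R$ and $R_0\in(9M/4,R)$. For $R_1\in[R_0,R]$, take an envelope of small constant density $\varepsilon$ on $R_1<r<R$, and put the remaining mass in a uniform core. Integrate the pressure inwards from $p(R)=0$.

As $\varepsilon\to0$, the values of $q$ and $u$ at $R_1$ tend uniformly to the Schwarzschild values, which satisfy $u<1+q$. In the core,

$$u=\frac{1-q^2}{\gamma-q}$$

for a constant $\gamma$, and $u<1+q$ means $\gamma>1$. So for small $\varepsilon$ the central pressure is finite, and the configuration is an ordinary star.

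Its coefficient $a_l$ is continuous in $R_1$ and equals $\bar a_l(C)$ at $R_1=R$. At $R_1=R_0$ it tends to $\bar a_l(M/R_0)$ as $\varepsilon\to0$. Letting $R_0\to9M/4$ and using Step 2, we obtain every value between $a_l^*$ and $\bar a_l(C)$.

**Step 4: the constant in (14).** For the polar quadrupole, the surface of the limiting star has $z_*=4$, $B=5/3$ and $q=1/3$. Just outside it,

$$\frac rH\frac{dH}{dr}=\frac{z_*-2B}{q}=2 .$$

Inserting this value and $C=4/9$ into the standard matching formula for $k_2$ [1,4] gives

$$\frac{k_2}{C^5}=\frac{108}{5(308-81\ln3)} .$$

Multiplying by $2/3$ gives the left side of (14). ∎

## Appendix

### The polar equations and the translation identity

Write a general static Einstein-frame metric as $-e^{2w}dt^2+e^{-2w}\gamma_{ij}dx^idx^j$, and put $\psi=-\varphi/\sqrt3$. Hydrostatic equilibrium makes $p$ a function of $w+\psi$, with derivative $-(\rho+p)$. The static field equations are

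$$\mathrm{Ric}(\gamma)_{ij}=2\,\partial_iX\cdot\partial_jX+4W\gamma_{ij},\qquad \nabla_\gamma^2X=\frac{\partial W}{\partial X},$$

$$W=e^{-2w}\big(U-4\pi e^{4\psi}p\big).$$

On the background, $\gamma=ds^2+b^2d\Omega^2$ with $ds=b\,d\tau$.

In the Regge–Wheeler gauge, the trace-free angular equation gives the usual relation $H_2=-H_0$. This says that $\gamma_{ss}$ is unperturbed, so the only change in $\gamma$ is $b\to b(1+vY_{lm})$. The radial–angular Ricci equation then gives $v_s=-2X_s\cdot\xi$. The linearized equation for $X$ is

$$\xi_{ss}+\frac{2b_s}{b}\xi_s+2v_sX_s-\frac{L}{b^2}\xi=(\mathrm{Hess}\,W)\,\xi .$$

Eliminating $v_s$ and multiplying by $b^2$ gives (7), with

$$\mathsf M=b^2\,\mathrm{Hess}\,W+4\dot X\dot X^{\mathsf T}.$$

Differentiating $W$ gives the entries (8).

To obtain (9), differentiate the background equation $X_{ss}+2(b_s/b)X_s=\partial W/\partial X$ with respect to $s$. The second equation in (2) is equivalent to

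$$(b_s/b)_s=-b^{-2}-2|X_s|^2 .$$

Substituting this shows that $X_s=\dot X/b$ solves (7) with $L=2$.

At a density jump, (7) and (9) hold as distributions with the same Dirac coefficient. That coefficient cancels in their Wronskian, so (10) needs no separate junction term.
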